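\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Non-local approximations of $\delta$-shell interactions]{Non-local approximations of relativistic $\delta$-shell interactions on Lipschitz hypersurfaces}
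\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirac operator in dimension two and three with a $\delta$-shell interaction whose coupling is a bounded self-adjoint operator $B$ on a closed Lipschitz hypersurface. It is shown that non-local potentials supported in a layer of width $\eps$ approximate this operator in the norm resolvent sense, with no renormalization, for every compact $B$ and also for compact perturbations of a class of local couplings. For electrostatic and Lorentz scalar couplings on a $C^1$-hypersurface, the class is given by $\eta^2-\tau^2<4$, and the constant $4$ is optimal. For regular couplings, the error is asymptotically equal to an explicit multiple of $\eps^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be the boundary of a bounded Lipschitz domain $\Omega\subset\R^n$, $n\in\{2,3\}$, and put $N:=2^{\lceil n/2\rceil}$. To a bounded self-adjoint operator $B$ in $L^2(\Sigma;\C^N)$ we attach the formal potential
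\begin{equation}\label{eq:formal}
\psi\mapsto \big(B(\psi|_\Sigma)\big)\,\delta_\Sigma ,
\end{equation}
and we write $D_B$ for the Dirac operator with this potential, see \eqref{eq:DB}. The finite-rank coupling
\begin{equation}\label{eq:FG}
B\varphi=F\int_\Sigma G^*\varphi,\qquad F,G\in L^2(\Sigma;\C^{N\times N}),
\end{equation}
gives the non-local $\delta$-shell interaction of Heriban and Tu\v{s}ek \cite{HT}; a non-relativistic counterpart is studied in \cite{HHSST}. Multiplication by a hermitian matrix function $V$ gives the usual local interaction \cite{AMV,BHOP,BHSS,Be}. The main local example combines an electrostatic and a Lorentz scalar term,
\begin{equation}\label{eq:V}
V=\eta I_N+\tau\alpha_0,\qquad d:=\eta^2-\tau^2,\qquad \eta,\tau\in C(\Sigma;\R).
\end{equation}

We will compare $D_B$ with $D_B^\eps:=D_0+J_\eps BJ_\eps^*$, where $D_0$ is the free Dirac operator and $J_\eps$ spreads a function on $\Sigma$ over a thin layer with a transversal profile $v_\eps(t)=\eps^{-1}v(t/\eps)$. For \eqref{eq:FG}, this is the approximation used in \cite{HT}. For $B=V$, the potential is local along $\Sigma$ and non-local across it. Near a flat piece of $\Sigma$, with $t$ the normal coordinate, it acts as
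$$\psi\mapsto V(x)v_\eps(t)\int_\R v_\eps(s)\psi(x,s)\dd s .$$

In dimension one, such potentials converge to point interactions without any change of the coupling constants \cite{Se,HT1}. The main theorem of \cite{HT} states that $D_B^\eps\to D_B$ in the norm resolvent sense if $\Sigma$ is $C^2$-smooth and $B$ is of the form \eqref{eq:FG}. It gives no rate and does not reach the local interactions, which were the original motivation of \cite{HT}. Those have been approximated by squeezed multiplicative potentials, on hypersurfaces of class at least $C^2$ and at the price of a non-linear renormalization of the coupling. Strong resolvent convergence was obtained in \cite{MP,CLMT}. Behrndt, Holzmann, and Stelzer-Landauer \cite{BHS1,BHS2} proved norm resolvent convergence with the error $\cO(\eps^{1/2-r})$, $r>0$, also for unbounded $\Sigma$. Their limits include \eqref{eq:V} with $C^1$-coefficients and $|d|<4$ or, after adding a magnetic term, $|d|>4$. The confining value $d=-4$ was reached in \cite{St} with couplings that diverge as $\eps\to0+$.

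We extend the theorem of \cite{HT} in three directions. First, it holds on every Lipschitz hypersurface and for every compact $B$. Second, a local coupling may be added, and it is not renormalized. On a Lipschitz hypersurface we allow \eqref{eq:V} with $d<d_0$ for a constant $d_0>0$, which includes all Lorentz scalar couplings and the confining case. On a $C^1$-hypersurface and for $v\geq0$, we allow $d<4$ and, more generally, any continuous $V$ that obeys an explicit determinant condition. All this is contained in Theorem \ref{theo:main}. We know of no earlier approximation result for relativistic $\delta$-shell interactions on Lipschitz hypersurfaces. The constant $4$ is optimal: for constant $\eta,\tau$ and smooth connected $\Sigma$, strong resolvent convergence always holds, whereas norm resolvent convergence holds exactly when $d<4$ (Corollary \ref{cor}). Third, we show that for $B\neq0$ the error is never $o(\eps^{1/2})$, and for regular couplings we compute the limit of the error divided by $\eps^{1/2}$ (Theorem \ref{theo:rate}).

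Section \ref{sec:prelim} collects facts on layer potentials, on neighbourhoods of Lipschitz hypersurfaces, and on the boundary triple of \cite{BHSS}. Norm resolvent convergence is proved in Section \ref{sec:approx}. Section \ref{sec:beyond} deals with couplings beyond the threshold, and Section \ref{sec:rate} with the rate of convergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We put $\Omega_+:=\Omega$, $\Omega_-:=\R^n\setminus\overline\Omega$, $\cH:=L^2(\R^n;\C^N)$, and $\cG:=L^2(\Sigma;\C^N)$. Inner products are linear in the second argument. We omit $\C^N$ in Sobolev spaces and write $H^1(\R^n\setminus\Sigma):=H^1(\Omega_+)\oplus H^1(\Omega_-)$. The surface measure is $\sigma$, and $\nu$ is the outer unit normal of $\Omega_+$. The traces from $\Omega_\pm$ are $\cT_\pm$, and $\cT$ is the trace on $H^1(\R^n)$. Positive constants $c,C$ do not depend on $\eps$. For operators, the symbols $\cO$ and $o$ refer to the norm.

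The Schur test on $\Sigma$ is always combined with the bound $\sigma(\{y\in\Sigma\mid |x-y|<r\})\le Cr^{n-1}$. We also note that if $|\nabla f(x)|\le C|x|^{-l}$, $l>0$, on a punctured ball around $0\in\R^n$, then on that set
\begin{equation}\label{eq:mv}
|f(a)-f(b)|\le C|a-b|\min\{|a|,|b|\}^{-l}.
\end{equation}
To see this, join $a$ to $b$ by a circular arc and a radial segment.

\subsection{Free Dirac operator and layer potentials}
Let $\alpha_0,\dots,\alpha_n$ be the usual hermitian $N\times N$ Dirac matrices, $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I_N$, and let $\alpha\cdot x:=\sum_{k=1}^n x_k\alpha_k$. For $m\in\R$, the expression $\mathcal D_0:=-i\alpha\cdot\nabla+m\alpha_0$ defines on $H^1(\R^n)$ a self-adjoint operator $D_0$ with the spectrum $\R\setminus(-|m|,|m|)$. Its resolvent $R_z:=(D_0-z)^{-1}$ is the convolution with an explicit function $R_z(x)$, see \cite{BHSS,HT}, whose leading singularity is
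$$E(x):=\frac{i\,\alpha\cdot x}{2(n-1)\pi|x|^n}.$$
The explicit formulas show that, on bounded sets,
\begin{equation}\label{eq:rem}
|(R_z-E)(x)|\le C|x|^{3/2-n},\qquad |\nabla(R_z-E)(x)|\le C|x|^{1-n}.
\end{equation}

We will use two classical results on singular integrals, see \cite{CMM,CDM,Ve} and \cite[Sec.~3]{HMT}.
\begin{enumerate}
\item[(S1)] Let $k=E$ or $k=R_z$, and $\varphi\in\cG$. The integrals $\int_{|x-y|>r}k(x-y)\varphi(y)\dd\sigma(y)$ converge in $\cG$ as $r\to0+$. The limit defines a bounded operator in $\cG$, denoted by $W$ for $k=E$ and by $M(z)$ for $k=R_z$. Put $u:=\int_\Sigma k(\cdot-y)\varphi(y)\dd\sigma(y)$ on $\R^n\setminus\Sigma$. For every $a>1$, the function
$$\Sigma\ni x\mapsto\sup\big\{|u(y)|\ \big|\ |y-x|<\min\{1,a\dist(y,\Sigma)\}\big\}$$
has $L^2$-norm at most $C\|\varphi\|$. The non-tangential limits of $u$ from $\Omega_\pm$ exist a.e. and equal $(W\mp\frac i2\alpha\cdot\nu)\varphi$ or $(M(z)\mp\frac i2\alpha\cdot\nu)\varphi$, respectively.
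\item[(S2)] Let $\Lambda:\R^{n-1}\to\R^l$ be Lipschitz and $\Phi\in C^\infty(\R^l)$ be odd. Then the operators with the kernels
$$\mathbf 1_{\{|x-y|>r\}}\,|x-y|^{1-n}\,\Phi\Big(\frac{\Lambda(x)-\Lambda(y)}{|x-y|}\Big),\qquad r>0,$$
are bounded in $L^2(\R^{n-1})$ by a constant that depends only on $\Phi$ and on an upper bound for the Lipschitz constant of $\Lambda$.
\end{enumerate}
In (S1), the case $k=R_z$ follows from the case $k=E$ and \eqref{eq:rem}.

\subsection{Transversal neighbourhoods of Lipschitz hypersurfaces}
We fix a Lipschitz vector field $X:\Sigma\to\R^n$ such that
$$\kappa:=X\cdot\nu\ge\kappa_0>0\quad\text{a.e. on }\Sigma .$$
Such a field always exists \cite[Lem.~1.5.1.9]{Gr}, and for $C^2$-smooth $\Sigma$ one may take $X=\nu$. For $x\in\Sigma$ and $t\in\R$, put $x^t:=x+tX(x)$. The following fact is standard; we include a proof.

\begin{lemma}
There is $t_0>0$ such that $x^{\mp t}\in\Omega_\pm$ for $0<t\le t_0$ and
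\begin{equation}\label{eq:bilip}
|x^t-y^s|\ge c\,(|x-y|+|t-s|)\qquad(\forall x,y\in\Sigma,\ |t|,|s|\le t_0).
\end{equation}
\end{lemma}
\begin{proof}
Near a given point of $\Sigma$ and in rotated coordinates, $\Omega_\pm=\{\pm\varrho<0\}$, where $\varrho(y)=y_n-h(y')$ with a Lipschitz function $h$. Since $\nabla\varrho(y)=(1+|\nabla h(y')|^2)^{1/2}\nu(y',h(y'))$ and $X$ is continuous, there is a ball $U$ around this point such that $X(x)\cdot\nabla\varrho\ge\kappa_0/2$ a.e. in $U$ for every $x\in\Sigma\cap U$. Mollifying $\varrho$, we get $\varrho(x^r)/r\ge\kappa_0/2$ whenever $r\neq0$ and $x,x^r\in U$. By compactness of $\Sigma$, this yields the first claim and $\dist(x^r,\Sigma)\ge c|r|$ for small $|r|$. As $|x-y|\le|x^r-y|+C|r|$, the inequality \eqref{eq:bilip} holds for $s=0$. The general case follows, for small $t_0$, from
\begin{equation}\label{eq:shift}
x^t-y^s=(x^{t-s}-y)+s(X(x)-X(y))
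\end{equation}
and the Lipschitz continuity of $X$.
\end{proof}

We take $t_0<1$ so small that also $t_0\max|X|<1$. For $0<\eps\le t_0$, the mapping $(x,t)\mapsto x^t$ is bi-Lipschitz from $\Sigma\times(-\eps,\eps)$ onto a set $\Sigma_\eps$, which is open by the invariance of domain. Its differential sends $(\xi,s)\in T_x\Sigma\times\R$ to $\xi+sX(x)+t\,\mathrm dX_x\xi$. Hence, the volume element and the gradient of the coordinate $t$ are a.e. given by
\begin{equation}\label{eq:vol}
\kappa(x)w_t(x)\dd\sigma(x)\dd t,\quad w_t=1+\cO(t),\qquad \nabla t=\kappa(x)^{-1}\nu(x)+\cO(t),
\end{equation}
with remainders uniform in $x$. For a function $\psi$ on $\R^n$, put $\psi^t(x):=\psi(x^t)$. Integration along the segments $s\mapsto x^s$, the Cauchy--Schwarz inequality, and a density argument give, for a.e. $t\in(0,t_0)$,
\begin{equation}\label{eq:trace}
\|\psi^{\mp t}-\cT_\pm\psi\|_\cG\le Ct^{1/2}\|\nabla\psi\|_{L^2(\Sigma_t\setminus\Sigma)}\qquad(\forall\psi\in H^1(\R^n\setminus\Sigma)).
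\end{equation}

\subsection{Generalized boundary triple}
Let $T$ act as $\mathcal D_0$ in $\Omega_+$ and $\Omega_-$ on those $\psi=\psi_+\oplus\psi_-$ for which $\psi_\pm\in H^{1/2}(\Omega_\pm)$ and $\mathcal D_0\psi_\pm\in L^2(\Omega_\pm)$. According to \cite[Sec.~4]{BHSS}, see also \cite[Sec.~3]{HT}, the mappings
$$\Gamma_0\psi:=i(\alpha\cdot\nu)(\cT_+\psi-\cT_-\psi),\qquad\Gamma_1\psi:=\tfrac12(\cT_+\psi+\cT_-\psi)$$
take $\Dom T$ to $\cG$ and form a generalized boundary triple. Namely,
\begin{equation}\label{eq:green}
\langle T\psi,\phi\rangle-\langle\psi,T\phi\rangle=\langle\Gamma_1\psi,\Gamma_0\phi\rangle-\langle\Gamma_0\psi,\Gamma_1\phi\rangle,
\end{equation}
$\Gamma_0$ is surjective, and $T\restriction\Ker\Gamma_0=D_0$. For $z\in\rho(D_0)$, the operator $\gamma(z):=(\Gamma_0\restriction\Ker(T-z))^{-1}$ is compact from $\cG$ to $\cH$, and
$$\gamma(\bar z)^*=\cT R_z,\qquad\Gamma_1\gamma(z)=M(z)=M(\bar z)^*.$$
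Every $\psi\in\Dom T$ decomposes as
\begin{equation}\label{eq:decomp}
\psi=R_z(T-z)\psi+\gamma(z)\Gamma_0\psi .
\end{equation}
The function $\mathbf 1_{\Omega_+}\gamma(z)\varphi$ lies in $\Ker(T-z)$ and has the inner trace $(M(z)-\frac i2\alpha\cdot\nu)\varphi$. Applying $\Gamma_1=M(z)\Gamma_0$ to it, one recovers the known identity
\begin{equation}\label{eq:square}
M(z)(\alpha\cdot\nu)M(z)=-\tfrac14\,\alpha\cdot\nu .
\end{equation}

From now on, $B$ is a bounded self-adjoint operator in $\cG$. The Dirac operator with the potential \eqref{eq:formal} is
\begin{equation}\label{eq:DB}
D_B:=T\restriction\Ker(\Gamma_0+B\Gamma_1).
\end{equation}
It is symmetric by \eqref{eq:green}. By \eqref{eq:decomp}, $z\in\rho(D_0)$ is an eigenvalue of $D_B$ if and only if $I+BM(z)$ is not injective. If $I+BM(z)$ is bijective, then so is $D_B-z$, and
\begin{equation}\label{eq:krein}
(D_B-z)^{-1}=R_z-\gamma(z)\Theta(z)\gamma(\bar z)^*,\qquad\Theta(z):=(I+BM(z))^{-1}B .
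\end{equation}

\section{Non-local approximations}\label{sec:approx}
Fix $v\in L^\infty(\R;\R)$ with $\supp v\subset[-1,1]$ and $\int v=1$, and put $v_\eps(t):=\eps^{-1}v(t/\eps)$. For $0<\eps<t_0/2$, define $J_\eps:\cG\to\cH$ by
$$(J_\eps\varphi)(x^t):=\kappa(x)^{-1}v_\eps(t)\varphi(x)\ \text{ on }\Sigma_{t_0},\qquad J_\eps\varphi:=0\ \text{ elsewhere}.$$
By \eqref{eq:vol}, $\|J_\eps\|\le C\eps^{-1/2}$, the mapping $\eps\mapsto J_\eps$ is norm continuous, and $J_\eps^*\psi=\int v(u)w_{\eps u}\psi^{\eps u}\dd u$. The approximating operator
$$D_B^\eps:=D_0+J_\eps BJ_\eps^*$$
is self-adjoint on $H^1(\R^n)$. If $\Sigma$ is $C^2$-smooth, $X=\nu$, and $B$ is given by \eqref{eq:FG}, then $D_B$ and $D_B^\eps$ are exactly the operators $D_{F,G}$ and $D_{F,G}^\eps$ of \cite{HT}.

For $z\in\rho(D_0)$, put $\gamma_\eps(z):=R_zJ_\eps$ and $M_\eps(z):=J_\eps^*R_zJ_\eps=M_\eps(\bar z)^*$. Both operators are compact by the Rellich theorem. In particular, the resolvents of $D_B^\eps$ and $D_0$ differ by a compact operator. We have
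$$(D_B^\eps-z)\gamma_\eps(z)=J_\eps(I+BM_\eps(z)).$$
Thus, if $I+BM_\eps(z)$ is not injective, then $z$ is an eigenvalue of $D^\eps_B$. Otherwise, $I+BM_\eps(z)$ is bijective, $z\in\rho(D_B^\eps)$, and
\begin{equation}\label{eq:kreineps}
(D_B^\eps-z)^{-1}=R_z-\gamma_\eps(z)\Theta_\eps(z)\gamma_\eps(\bar z)^*,\qquad\Theta_\eps(z):=(I+BM_\eps(z))^{-1}B .
\end{equation}

The outer factors in \eqref{eq:kreineps} are easy to control. From \eqref{eq:vol} and \eqref{eq:trace} we get
\begin{equation}\label{eq:Jtrace}
\|(J_\eps^*-\cT)\psi\|\le C\eps^{1/2}\|\nabla\psi\|_{L^2(\Sigma_\eps)}+C\eps\|\psi\|_{H^1}\qquad(\forall\psi\in H^1(\R^n)).
\end{equation}
Composing with $R_{\bar z}$ and taking adjoints, we obtain
\begin{equation}\label{eq:gamma}
\|\gamma_\eps(z)-\gamma(z)\|\le C\eps^{1/2}.
\end{equation}

To describe the middle factor, let $A_{t,s}$, $t\neq s$, be the operator in $\cG$ with the kernel $R_z(x^t-y^s)$. Then
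\begin{equation}\label{eq:Meps}
M_\eps(z)=\iint v(u)v(u')\,w_{\eps u}A_{\eps u,\eps u'}w_{\eps u'}\dd u\dd u'.
\end{equation}
The function $q(r):=\int v(u+r)v(u)\dd u$ is even, supported in $[-2,2]$, and has integral one. We put
$$\tilde M_\eps(z):=\int q(r)A_{\eps r,0}\dd r .$$
The operators $W_\eps$ and $\tilde W_\eps$ are defined by the last two formulas with $E$ in place of $R_z$. Note that $W_\eps$ is symmetric, because $E(-x)^*=E(x)$, and that it anticommutes with $\alpha_0$.

\begin{lemma}\label{lem:strong}
Let $z\in\rho(D_0)$. The operators $M_\eps(z)$ are uniformly bounded, converge strongly to $M(z)$ as $\eps\to0+$, and
\begin{equation}\label{eq:tilde}
\|M_\eps(z)-\tilde M_\eps(z)\|\le C\eps|\log\eps| .
\end{equation}
The same holds for $W_\eps$, $W$, and $\tilde W_\eps$. If $\gamma(z)\varphi\in H^1(\R^n\setminus\Sigma)$, then
\begin{equation}\label{eq:MH1}
\|(M_\eps(z)-M(z))\varphi\|\le C\eps^{1/2}\|\nabla\gamma(z)\varphi\|_{L^2(\Sigma_{2\eps}\setminus\Sigma)}+C\eps|\log\eps|\,\|\varphi\| .
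\end{equation}
\end{lemma}
\begin{proof}
We have $A_{r,0}\varphi=(\gamma(z)\varphi)^r$, and $x^r$ approaches $x$ non-tangentially by \eqref{eq:bilip}. Therefore, (S1) and the dominated convergence theorem give
\begin{equation}\label{eq:Ar}
\|A_{r,0}\|\le C,\qquad A_{r,0}\to M(z)\pm\tfrac i2\alpha\cdot\nu\quad\text{strongly as }r\to0\pm .
\end{equation}
Since $q$ is even, the terms $\pm\frac i2\alpha\cdot\nu$ cancel, and $\tilde M_\eps(z)\to M(z)$ strongly. By \eqref{eq:mv}, \eqref{eq:bilip}, and \eqref{eq:shift}, the kernel of $A_{t,s}-A_{t-s,0}$ is bounded by $C|s|(|x-y|+|t-s|)^{1-n}$. The Schur test yields
$$\|A_{t,s}-A_{t-s,0}\|\le C|s|\,\big(1+\big|\log|t-s|\big|\big).$$
We insert this into \eqref{eq:Meps}. Removing the factors $w$ costs $\cO(\eps)$, and replacing $A_{\eps u,\eps u'}$ by $A_{\eps(u-u'),0}$ costs $\cO(\eps|\log\eps|)$. This proves \eqref{eq:tilde} and the first assertion. The same argument applies to the kernel $E$. Finally, $M(z)\varphi=\frac12(\cT_++\cT_-)\gamma(z)\varphi$, so \eqref{eq:MH1} follows from \eqref{eq:trace} and \eqref{eq:tilde}.
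\end{proof}

The convergence $M_\eps(z)\to M(z)$ never holds in norm, because $M_\eps(z)$ is compact and $M(z)$ is invertible by \eqref{eq:square}. The next lemma will serve as a substitute.

\begin{lemma}\label{lem:weak}
Let $z\in\rho(D_0)$ and $\chi\in C(\Sigma;\C)$. Then $M(z)-W$ and $[\chi,W]$ are compact. If $\eps_j\to0+$ and $\varphi_j\rightharpoonup0$ in $\cG$, then
$$W_{\eps_j}\varphi_j\rightharpoonup0,\qquad(M_{\eps_j}(z)-W_{\eps_j})\varphi_j\to0,\qquad[\chi,W_{\eps_j}]\varphi_j\to0 .$$
\end{lemma}
\begin{proof}
The first limit holds because $W_\eps^*=W_\eps$ converges strongly. For the rest, it suffices to show that $M_\eps(z)-W_\eps$ and $[\chi,W_\eps]$ converge in norm to compact operators. Since $W_\eps$ is uniformly bounded, we may assume that $\chi$ is Lipschitz. By \eqref{eq:rem} and \eqref{eq:bilip}, both kernels are then bounded by $C|x-y|^{3/2-n}$. Their parts with $|x-y|\le\delta$ define operators of norm $\cO(\delta^{1/2})$, uniformly in $\eps$. Their parts with $|x-y|>\delta$ converge uniformly, and so in the Hilbert--Schmidt norm.
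\end{proof}

\begin{definition}
We call $B$ \emph{stable} if there are no sequences $\eps_j\to0+$ and $\varphi_j\rightharpoonup0$ with $\|\varphi_j\|=1$ such that $(I+BW_{\eps_j})\varphi_j\to0$.
\end{definition}

By the first limit in Lemma \ref{lem:weak}, stability is preserved under compact perturbations of $B$.

\begin{proposition}\label{prop:stable}
Let $B$ be stable. Then $D_B$ is self-adjoint and $\sigma_{\mathrm{ess}}(D_B)=\sigma(D_0)$. Every $z\in\rho(D_B)$ belongs to $\rho(D_B^\eps)$ for small $\eps$. For such $z$ and $\eps$, the formulas \eqref{eq:krein} and \eqref{eq:kreineps} hold, the operators $\Theta_\eps(z)$ are uniformly bounded and converge strongly to $\Theta(z)$, and $(D_B^\eps-z)^{-1}\to(D_B-z)^{-1}$ in norm.
\end{proposition}
\begin{proof}
Let $z\in\rho(D_0)\setminus\sigma_{\mathrm p}(D_B)$, so that $I+BM(z)$ is injective. We claim that $\|(I+BM_\eps(z))\varphi\|\ge c\|\varphi\|$ for all $\varphi$ and all small $\eps$. Otherwise, there are $\eps_j\to0+$ and unit vectors $\varphi_j\rightharpoonup\varphi$ with $(I+BM_{\eps_j}(z))\varphi_j\to0$. Since $M_\eps(z)^*\to M(z)^*$ strongly, we get $(I+BM(z))\varphi=0$, and so $\varphi=0$. Lemma \ref{lem:weak} then gives $(I+BW_{\eps_j})\varphi_j\to0$, which contradicts the stability.

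As $M_\eps(z)$ is compact, $I+BM_\eps(z)$ is therefore bijective, and its adjoint has the same lower bound. Both lower bounds pass to the strong limits. Hence, $I+BM(z)$ is bijective and \eqref{eq:krein} holds. This applies to all non-real $z$, so $D_B$ is self-adjoint. The last term in \eqref{eq:krein} is compact, so $\sigma_{\mathrm{ess}}(D_B)=\sigma(D_0)$ and $\rho(D_B)=\rho(D_0)\setminus\sigma_{\mathrm p}(D_B)$.

With $\Delta_\eps:=M_\eps-M$ and the argument $z$ omitted, we have
\begin{equation}\label{eq:Theta}
\Theta_\eps-\Theta=-\Theta_\eps\Delta_\eps\Theta=-\Theta\Delta_\eps\Theta_\eps .
\end{equation}
Thus, $\Theta_\eps\to\Theta$ strongly, and $(\Theta_\eps-\Theta)\gamma(\bar z)^*\to0$ in norm because $\gamma(\bar z)^*$ is compact. It remains to combine \eqref{eq:krein}, \eqref{eq:kreineps}, and \eqref{eq:gamma}.
\end{proof}

Two more pieces of notation are needed for the main theorem. We put
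$$d_0:=\big(\limsup_{\eps\to0+}\|W_\eps\|\big)^{-2}.$$
By Lemma \ref{lem:strong}, this is a positive number that depends only on $\Sigma$, $X$, and $v$. If $\Sigma$ is $C^1$-smooth, then $\mathcal B_x$ denotes the closed unit ball of the tangent space $T_x\Sigma$ when $X(x)$ is parallel to $\nu(x)$, and the closed unit ball of $\R^n$ otherwise.

\begin{theorem}\label{theo:main}
Let $B=V+K$, where $K$ is a compact self-adjoint operator in $\cG$ and $V\in C(\Sigma;\C^{N\times N})$ is hermitian. Assume one of the following:
\begin{enumerate}[(i)]
\item $\Sigma$ is Lipschitz, and $V$ is given by \eqref{eq:V} with $\max d<d_0$; this covers $V=0$ and, more generally, $|\eta|\le|\tau|$;
\item $\Sigma$ is $C^1$-smooth, $v\ge0$, and $V$ is given by \eqref{eq:V} with $\max d<4$;
\item $\Sigma$ is $C^1$-smooth, $v\ge0$, and $\det(2I_N+V(x)\,\alpha\cdot p)\ne0$ for all $x\in\Sigma$ and $p\in\mathcal B_x$.
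\end{enumerate}
Then $B$ is stable. In particular, $D_B$ is self-adjoint, each $z\in\rho(D_B)$ lies in $\rho(D_B^\eps)$ for all sufficiently small $\eps$, and
$$\lim_{\eps\to0+}\|(D_B-z)^{-1}-(D_B^\eps-z)^{-1}\|=0 .$$
\end{theorem}

\begin{proof}
We may take $K=0$. Suppose that $\eps_j\to0+$, $\varphi_j\rightharpoonup0$, $\|\varphi_j\|=1$, and $(I+VW_j)\varphi_j\to0$, where $W_j:=W_{\eps_j}$. We will reach a contradiction in each case.

First, assume (i) and put $g_j:=W_j\varphi_j\rightharpoonup0$. By Lemma \ref{lem:weak} and $W_j\alpha_0=-\alpha_0W_j$,
$$\varphi_j=VW_jVg_j+o(1)=V(\eta-\tau\alpha_0)W_jg_j+o(1)=W_j(d\,g_j)+o(1).$$
Taking the inner product with $\varphi_j$, we get $1=\lim\langle g_j,d\,g_j\rangle\le\max\{0,\max d\}/d_0<1$, which is absurd.

For \eqref{eq:V}, we have $(V\alpha\cdot p)^2=d|p|^2I_N$, so (ii) implies (iii). Let us assume (iii). Along a subsequence, the measures $|\varphi_j|^2\dd\sigma$ converge weakly to a probability measure on $\Sigma$. We choose a point $x_0$ of its support as the origin, write $\nu_0,X_0,V_0$ for the values of $\nu,X,V$ at $x_0$, and put $\Pi:=T_{x_0}\Sigma$.

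\emph{The flat problem.} For $r\ne0$, let $S_r$ be the convolution with $E(\cdot+rX_0)$ in $L^2(\Pi;\C^N)$. This kernel is a shifted combination of the Poisson and the conjugate Poisson kernels, so $S_r$ is the Fourier multiplier
$$\frac12\,\ee^{ir\xi\cdot X_0-|r||\xi|\kappa(x_0)}\Big(\frac{\alpha\cdot\xi}{|\xi|}+i\sgn(r)\,\alpha\cdot\nu_0\Big),\qquad\xi\in\Pi .$$
Since $q$ is even, $S^\eps:=\int q(r)S_{\eps r}\dd r$ is the multiplier $\frac12\alpha\cdot p(\eps\xi)$, where
$$p(\xi):=\int q(r)\ee^{-|r||\xi|\kappa(x_0)}\Big(\cos(r\xi\cdot X_0)\frac{\xi}{|\xi|}-\sin(|r|\xi\cdot X_0)\,\nu_0\Big)\dd r .$$
The bracket is a unit vector, which lies in $\Pi$ if $X_0$ is parallel to $\nu_0$. As $q\ge0$ and $\int q=1$, we see that $p(\xi)\in\mathcal B_{x_0}$. By (iii) and the compactness of $\mathcal B_{x_0}$, there is $c_0>0$ such that
\begin{equation}\label{eq:flat}
\|(I+V_0S^\eps)f\|\ge c_0\|f\|\qquad(\forall f\in L^2(\Pi;\C^N),\ \eps>0).
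\end{equation}

\emph{Comparison with the flat problem.} Let $\delta>0$ be small; the constants $c,C$ below do not depend on it. Choose an open ball $U'\subset\Pi$ around $0$ and a function $h:\Pi\to\R$ with the Lipschitz constant at most $\delta$ such that $U:=\{x'+h(x')\nu_0\mid x'\in U'\}$ is a neighbourhood of $x_0$ in $\Sigma$ on which $|X-X_0|\le\delta$ and $|V-V_0|\le\delta$. We identify functions on $U$ and on $U'$, noting that $\mathrm d\sigma=(1+\cO(\delta))\dd x'$. For $x,y\in U$, write $x-y=\zeta+e$ with $\zeta:=x'-y'$ and $e:=(h(x')-h(y'))\nu_0$, so that $|e|\le\delta|\zeta|$. We claim that
\begin{multline}\label{eq:compare}
E(\zeta+e+rX(x))-E(\zeta+rX_0)\\
=\mathbf 1_{\{|\zeta|>|r|\}}\big(E(\zeta+e)-E(\zeta)\big)+\cO\Big(\frac{\delta|r|}{(|\zeta|+|r|)^{n}}\Big).
\end{multline}
Indeed, $|\zeta+rX_0|\ge c(|\zeta|+|r|)$, and this bound survives perturbations of the size $\delta(|\zeta|+|r|)$. By \eqref{eq:mv}, replacing $X(x)$ by $X_0$ produces an error of the stated size. What is left is $\int_0^1(e\cdot\nabla E)(\zeta+se+rX_0)\dd s$. For $|\zeta|\le|r|$, this is again of the stated size. For $|\zeta|>|r|$, \eqref{eq:mv} applied to $\nabla E$ shows that deleting $rX_0$ changes it by at most $C\delta|r||\zeta|^{-n}$. This proves \eqref{eq:compare}.

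By the Schur test, the error term in \eqref{eq:compare} defines an operator of norm at most $C\delta$. The first term on the right-hand side is $\delta$ times the kernel from (S2) with $\Lambda(x'):=(x',h(x'),h(x')/\delta)$ and
$$\Phi(a,b,b'):=b'\,\vartheta(|a|)\int_0^1(\nu_0\cdot\nabla E)(a+sb\nu_0)\dd s ,$$
where $\vartheta$ is smooth, vanishes near $0$, and $\vartheta(1)=1$. The function $\Phi$ is smooth and odd, and the Lipschitz constant of $\Lambda$ is at most $2$. Hence, this term also gives an operator of norm at most $C\delta$. Integrating against $q$, we arrive at
\begin{equation}\label{eq:close}
\|(V\tilde W_\eps-V_0S^\eps)f\|_{L^2(U')}\le C\delta\|f\|\qquad\text{for all $f$ supported in $U$}.
\end{equation}

\emph{Localization.} Take $\chi\in C(\Sigma;\R)$ with compact support in $U$ and $\chi(x_0)=1$, and put $f_j:=\chi\varphi_j$. Then $f_j\rightharpoonup0$, and $\lim\|f_j\|>0$ by the choice of $x_0$. Lemmas \ref{lem:strong} and \ref{lem:weak} give $(I+V\tilde W_{\eps_j})f_j\to0$. For $x'\in\Pi\setminus U'$, the kernel $S^{\eps_j}(x',y')$ converges uniformly in $y'\in\supp\chi$, and it is bounded there by a $\chi$-dependent multiple of the square integrable function $(1+|x'|)^{1-n}$. Therefore, $S^{\eps_j}f_j\to0$ pointwise on $\Pi\setminus U'$ and, by dominated convergence, in $L^2(\Pi\setminus U')$. Now, \eqref{eq:flat} and \eqref{eq:close} imply $c_0\|f_j\|\le C\delta\|f_j\|+o(1)$. This is impossible if $\delta<c_0/C$.
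\end{proof}

\begin{remark}
The cancellation of the jump terms in Lemma \ref{lem:strong} is the mechanism that removes the renormalization in \cite{Se,HT1,HT}. Maximal function estimates were applied to squeezed potentials on $C^2$-surfaces in \cite{MP}, and a reduction to graphs and Fourier analysis appear in \cite{BHS2}. Self-adjointness of local interactions on Lipschitz and $C^1$-hypersurfaces was studied in \cite{Be,BHSS}, where the anticommutation with $\alpha_0$ is exploited as well. Proving stability by localization modulo compact operators is a standard strategy in numerical analysis \cite{PS}, and the use of graphs with small Lipschitz constants goes back to \cite{FJR}.
\end{remark}

\section{Couplings beyond the threshold}\label{sec:beyond}
This section shows that the constant $4$ cannot be increased, whatever $\Sigma$, $X$, and $v$ are, and that a weaker type of convergence persists beyond it.

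\begin{theorem}\label{theo:fail}
Let $\Sigma$ be Lipschitz and $B=V+K$, where $K$ is compact and self-adjoint and $V$ is given by \eqref{eq:V}. Assume that $\max d>4$ and that $s\eta>|\tau|$ on $\Sigma$ for some $s\in\{-1,1\}$; for constant $\eta,\tau$, this just means $d>4$. Then for every $\lambda\in(-|m|,|m|)$ there are $\eps_j\to0+$ such that $\lambda\in\sigma_{\mathrm p}(D_B^{\eps_j})$. For no $m\in\R$ does $D_B^\eps$ converge in the norm resolvent sense to a self-adjoint operator as $\eps\to0+$.
\end{theorem}

\begin{proof}
First, we show that
\begin{equation}\label{eq:neg}
\inf\sigma_{\mathrm{ess}}\big(s(V+VWV)\big)<0 .
\end{equation}
Fix $x_0\in\Sigma$ with $d(x_0)>4$. Call a bounded sequence in $\cG$ \emph{concentrated} if it tends to zero in $L^2(\Sigma\setminus U)$ for every neighbourhood $U$ of $x_0$. Such sequences converge weakly to zero. They are preserved by bounded matrix functions and, as the commutators $[\chi,W]$ are compact, also by $W$.

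Let $(e_j)$ be a concentrated sequence of unit vectors and $h_j:=(\alpha\cdot\nu)We_j$. By \eqref{eq:square} and Lemma \ref{lem:weak}, $\|Wh_j\|\to1/4$. Thus, $\|h_j\|=\|We_j\|$ stays away from zero, and the product of $\|We_j\|$ and $\|Wh_j\|/\|h_j\|$ tends to $1/4$. Along a subsequence, either $f_j:=e_j$ or $f_j:=h_j/\|h_j\|$ is therefore a concentrated sequence of unit vectors with $\lim\|Wf_j\|\ge1/2$. The operator $W$ interchanges the two eigenspaces of $\alpha_0$, so both $\|f_j\|^2$ and $\|Wf_j\|^2$ are sums of the contributions of the two components of $f_j$. Passing to a subsequence and to one normalized component, we may assume in addition that $\alpha_0f_j=\pm f_j$ with a fixed sign.

Put $g_j:=Wf_j/\|Wf_j\|$, so that $\alpha_0g_j=\mp g_j$, and
$$\varphi_j:=|\eta(x_0)\pm\tau(x_0)|^{1/2}f_j-s\,|\eta(x_0)\mp\tau(x_0)|^{1/2}g_j .$$
Then $s\langle\varphi_j,V^{-1}\varphi_j\rangle\to2$ and $s\langle\varphi_j,W\varphi_j\rangle=-2\sqrt{d(x_0)}\,\|Wf_j\|$. On the weakly null sequence $V^{-1}\varphi_j$, the quadratic form of $s(V+VWV)$ has a limit not exceeding $2-\sqrt{d(x_0)}<0$. This proves \eqref{eq:neg}.

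Next, let $\lambda\in(-|m|,|m|)$. Since $sV\ge c>0$, the orthogonal projection $P$ onto $\Ker B$ has finite rank. The self-adjoint operator
$$H_\eps:=s(B+BM_\eps(\lambda)B)+P$$
is a compact perturbation of $sV$, so it has a finite number $\mathcal N(\eps)$ of negative eigenvalues, counting multiplicities. It converges strongly to a compact perturbation of $s(V+VWV)$. By \eqref{eq:neg}, the limit is negative definite on subspaces of arbitrarily large finite dimension. Hence, $\mathcal N(\eps)\to\infty$ as $\eps\to0+$. On the other hand, $H_\eps$ is norm continuous in $\eps$, so $\mathcal N$ is constant on every interval on which $H_\eps$ is injective. Consequently, there are arbitrarily small $\eps$ for which $H_\eps\varphi=0$ has a solution $\varphi\ne0$. Applying $P$ to this equation, we get $P\varphi=0$. Thus, $B\varphi$ is a non-zero element of $\Ker(I+BM_\eps(\lambda))$, and $\lambda\in\sigma_{\mathrm p}(D_B^\eps)$.

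Finally, suppose that $D_B^\eps$ has a self-adjoint norm resolvent limit. Adding a fixed bounded self-adjoint operator preserves this convergence, so we may assume that $m\ne0$. The resolvent of the limit differs from that of $D_0$ by a compact operator. Therefore, some $\lambda\in(-|m|,|m|)$ lies in the resolvent set of the limit, and hence in $\rho(D_B^\eps)$ for all small $\eps$. This contradicts the first part.
\end{proof}

\begin{remark}
For multiplicative potentials, the failure of norm resolvent convergence with $d>4$ in the limit operator was shown in \cite{BHS2} when $\Sigma$ is a straight line. Theorems \ref{theo:main} and \ref{theo:fail} imply $d_0\le4$. On a general Lipschitz hypersurface, we do not decide the range $d_0\le d\le4$.
\end{remark}

Let $\dot D_B$ be the restriction of $D_B$ to $\Dom D_B\cap H^1(\R^n\setminus\Sigma)$. If it is essentially self-adjoint, then its closure equals $\overline{D_B}$, because $D_B$ is symmetric.

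\begin{theorem}\label{theo:strong}
If $\dot D_B$ is essentially self-adjoint, then $D_B^\eps\to\overline{D_B}$ in the strong resolvent sense. The hypothesis holds whenever $\Sigma$ is $C^\infty$-smooth and $B=V$ is an arbitrary smooth hermitian matrix function.
\end{theorem}

\begin{proof}
Let $z\notin\R$ and $\psi\in\Dom\dot D_B$, and put $f:=(D_B-z)\psi$, $\psi_0:=R_zf$, and $\varphi:=\Gamma_0\psi$. By \eqref{eq:decomp}, $\gamma(z)\varphi=\psi-\psi_0\in H^1(\R^n\setminus\Sigma)$ and $\varphi+B(\cT\psi_0+M(z)\varphi)=0$. The functions $\psi_\eps:=\psi_0+\gamma_\eps(z)\varphi\in H^1(\R^n)$ tend to $\psi$ in $\cH$, and
$$(D_B^\eps-z)\psi_\eps=f+J_\eps B\big((J_\eps^*-\cT)\psi_0+(M_\eps(z)-M(z))\varphi\big).$$
The bracket is $o(\eps^{1/2})$ by \eqref{eq:Jtrace} and \eqref{eq:MH1}, whereas $\|J_\eps\|\le C\eps^{-1/2}$. Since $\|(D_B^\eps-z)^{-1}\|\le|\Im z|^{-1}$, we get $(D_B^\eps-z)^{-1}f\to\psi$. The vectors $f$ are dense in $\cH$, which proves the first statement.

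For the second one, we use Friedrichs' mollifier argument. If $\Sigma$ is smooth, then $M(z)$ is a pseudodifferential operator of order zero \cite[Chap.~7, Sec.~11]{Ta2}, cf. \cite{BHOP,BP}. Let $z\notin\R$ and $g\perp\Ran(\dot D_V-z)$. The functional $\psi_0\mapsto\langle g,(D_0-z)\psi_0\rangle$ on $H^1(\R^n)$ vanishes on $\Ker\cT\subset\Dom\dot D_V$, so it equals $\langle\varphi,\cT\psi_0\rangle$ for some $\varphi\in H^{-1/2}(\Sigma)$. In other words, $g=\gamma(\bar z)\varphi$, where $\gamma(\bar z)=(\cT R_z)^*$ is extended continuously to $H^{-1/2}(\Sigma)$.

For every smooth $h$ on $\Sigma$, the trace theorem provides $\psi\in H^1(\R^n\setminus\Sigma)$ with $\Gamma_1\psi=h$ and $\Gamma_0\psi=-Vh$. Then $\psi\in\Dom\dot D_V$, and $\psi_0:=R_z(T-z)\psi$ has the trace $(I+M(z)V)h$ by \eqref{eq:decomp}. Hence, $\langle\varphi,(I+M(z)V)h\rangle=0$, i.e., $(I+VM(\bar z))\varphi=0$. Let $P_\delta$ be a scalar Friedrichs mollifier on $\Sigma$ and $\varphi_\delta:=P_\delta\varphi$. The commutators $[VM(\bar z),P_\delta]$ are uniformly bounded from $H^{-1/2}(\Sigma)$ to $H^{1/2}(\Sigma)$ \cite[Chap.~II, Sec.~7]{Ta1} and tend to zero on smooth functions. Therefore,
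$$r_\delta:=(I+VM(\bar z))\varphi_\delta=[VM(\bar z),P_\delta]\varphi\to0\quad\text{in }H^{1/2}(\Sigma)$$
as $\delta\to0+$. By \eqref{eq:green} and the hermiticity of $V$,
$$(\Im\bar z)\,\|\gamma(\bar z)\varphi_\delta\|^2=\Im\langle\varphi_\delta,M(\bar z)\varphi_\delta\rangle=\Im\langle r_\delta,M(\bar z)\varphi_\delta\rangle\to0 .$$
We conclude that $g=0$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}
Let $B$ be stable and $z\in\rho(D_B)$. We put
$$\mathcal E_\eps:=(D_B-z)^{-1}-(D_B^\eps-z)^{-1},\qquad Q(z):=\Theta(z)\gamma(\bar z)^*=-\Gamma_0(D_B-z)^{-1}.$$
The compact operator $Q(z):\cH\to\cG$ measures the jump of $(D_B-z)^{-1}f$ across $\Sigma$. The approximation smooths this jump out inside $\Sigma_\eps$, and the resulting error has the profile
$$\theta(u):=\int_{-\infty}^uv(s)\dd s-\mathbf 1_{(0,\infty)}(u),$$
which vanishes for $|u|\ge1$. Let $\chi_\eps$ be the characteristic function of $\Sigma_\eps$, and define $L_\eps:\cG\to\cH$ by
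$$(L_\eps\varphi)(x^t):=\eps^{-1/2}\theta(t/\eps)\,i(\alpha\cdot\nu(x))\varphi(x)\ \text{ on }\Sigma_\eps,\qquad L_\eps\varphi:=0\ \text{ elsewhere}.$$
By \eqref{eq:vol}, we have, uniformly in $\varphi$,
\begin{equation}\label{eq:Lnorm}
\|L_\eps\varphi\|=(1+\cO(\eps))\,\|\theta\|_{L^2(\R)}\|\kappa^{1/2}\varphi\| .
\end{equation}

\begin{lemma}\label{lem:layer}
For $z\in\rho(D_0)$, $\eps^{-1/2}(\gamma_\eps(z)-\gamma(z))-L_\eps\to0$ strongly as $\eps\to0+$.
\end{lemma}
\begin{proof}
The operators are uniformly bounded by \eqref{eq:gamma} and \eqref{eq:Lnorm}. So, it suffices to consider the dense set of $\varphi=-i(\alpha\cdot\nu)h$ with $h$ Lipschitz. Then $\ell:=\eps^{1/2}L_\eps\varphi=\theta(t/\eps)h(x)$ belongs to $H^1(\R^n\setminus\Sigma)$, and $\cT_+\ell-\cT_-\ell=h$, i.e., $\Gamma_0\ell=-\varphi$. The formula for $\nabla t$ in \eqref{eq:vol} gives $(T-z)\ell=J_\eps\varphi+e_\eps$, where $|e_\eps|\le C\chi_\eps$. By \eqref{eq:decomp},
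$$\ell=\gamma_\eps(z)\varphi-\gamma(z)\varphi+R_z\chi_\eps e_\eps .$$
Here, $\|e_\eps\|=\cO(\eps^{1/2})$. Moreover, $\|R_z\chi_\eps\|\to0$, because $R_z\chi_{t_0}$ is compact and the projections $\chi_\eps$ tend to zero strongly.
\end{proof}

Since $\Theta_\eps(z)^*=\Theta_\eps(\bar z)$, Proposition \ref{prop:stable} yields $\Theta_\eps(z)\gamma(\bar z)^*\to Q(z)$ and $\gamma(z)\Theta_\eps(z)\to Q(\bar z)^*$ in norm. We subtract \eqref{eq:kreineps} from \eqref{eq:krein} and write $\gamma_\eps=\gamma+(\gamma_\eps-\gamma)$. Using \eqref{eq:gamma}, Lemma \ref{lem:layer}, and the compactness of $Q$, we obtain
\begin{equation}\label{eq:expand}
\mathcal E_\eps=\eps^{1/2}\big(L_\eps Q(z)+Q(\bar z)^*L_\eps^*\big)+\mathcal R_\eps+o(\eps^{1/2}),
\end{equation}
where
$$\mathcal R_\eps:=\gamma(z)(\Theta_\eps(z)-\Theta(z))\gamma(\bar z)^*.$$
For couplings of finite rank, $\mathcal R_\eps$ will be estimated with the help of the next lemma. Recall that $\Delta_\eps=M_\eps-M$.

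\begin{lemma}\label{lem:Hs}
For $z\in\rho(D_0)$, $0<s<1$, and $f,g\in H^s(\Sigma)$, we have $\langle g,\Delta_\eps(z)f\rangle=o(\eps^s)$.
\end{lemma}
\begin{proof}
It suffices to prove the bound $C\eps^s\|f\|_{H^s}\|g\|_{H^s}$ for every $s\in(0,1)$, because $H^{s'}(\Sigma)$ is dense in $H^s(\Sigma)$ for $s<s'<1$. As in Lemma \ref{lem:strong}, we remove the factors $w$ from \eqref{eq:Meps} at the cost of $\cO(\eps)$. By \eqref{eq:mv}, \eqref{eq:rem}, and \eqref{eq:bilip}, the part of the kernel of $\Delta_\eps(z)$ that comes from $R_z-E$ is then bounded by $C\min\{|x-y|^{3/2-n},\eps|x-y|^{1-n}\}$. Splitting at $|x-y|=\eps^2$ in the Schur test, we see that it contributes $\cO(\eps|\log\eps|)$. The remaining kernel is
$$\iint v(u)v(u')\big(E(x^{\eps u}-y^{\eps u'})-E(x-y)\big)\dd u\dd u'.$$
Each of its matrix elements $a$ obeys
$$a(y,x)=-a(x,y),\qquad|a(x,y)|\le C|x-y|^{1-n}\min\{1,\eps/|x-y|\}.$$
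For scalar $f,g$, with the integrals taken over $\{|x-y|>r\}\subset\Sigma\times\Sigma$, the antisymmetry gives
$$\iint a(x,y)\bar g(x)f(y)=\frac12\iint a(x,y)\Big(\bar g(x)\big(f(y)-f(x)\big)+\big(\bar g(x)-\bar g(y)\big)f(x)\Big).$$
Furthermore,
$$\iint\frac{|f(x)-f(y)|^2}{|x-y|^{n-1+2s}}\le C\|f\|_{H^s}^2,\qquad\sup_{x}\int_\Sigma|a(x,y)|^2|x-y|^{n-1+2s}\dd\sigma(y)\le C\eps^{2s}.$$
The Cauchy--Schwarz inequality yields the required bound uniformly in $r$, and (S1) allows us to let $r\to0+$.
\end{proof}

\begin{theorem}\label{theo:rate}
Let $\Sigma$ be Lipschitz, $B\ne0$ be stable, e.g., as in Theorem \ref{theo:main}, and $z\in\rho(D_B)$. Then
$$\liminf_{\eps\to0+}\eps^{-1/2}\|\mathcal E_\eps\|\ge c_B(z):=\|\theta\|_{L^2(\R)}\,\big\|\kappa^{1/2}\Gamma_0(D_B-z)^{-1}\big\|_{\cH\to\cG}>0 .$$
Assume in addition that
\begin{enumerate}[(i)]
\item $B$ has finite rank and $\Ran B\subset H^{1/2}(\Sigma)$, or
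\item $\Dom D_B\subset H^1(\R^n\setminus\Sigma)$.
\end{enumerate}
Then, as $\eps\to0+$,
\begin{equation}\label{eq:asy}
\|(D_B-z)^{-1}-(D_B^\eps-z)^{-1}\|=c_B(z)\,\eps^{1/2}+o(\eps^{1/2}).
\end{equation}
If $B$ has finite rank and $\Ran B\subset H^s(\Sigma)$ with $0<s<1/2$, then $\|\mathcal E_\eps\|=o(\eps^s)$.
\end{theorem}

\begin{proof}
The function $\theta$ has a jump, so it is non-zero. Also, $Q(z)\ne0$, because $\Theta(z)\neq0$ and $\gamma(\bar z)^*$ has dense range. Hence, $c_B(z)>0$. The operator $Q(\bar z)$ is the product of $Q(z)$ and the unitary operator $(D_B-z)(D_B-\bar z)^{-1}$. By \eqref{eq:Lnorm}, both $\|L_\eps Q(z)\|$ and $\|L_\eps Q(\bar z)\|$ therefore tend to $c_B(z)$. By compactness, $\|Q(z)\chi_\eps\|$ and $\|Q(\bar z)\chi_\eps\|$ tend to zero.

From \eqref{eq:vol} and \eqref{eq:Ar} we get $\|\chi_\eps\gamma(z)\|\le C\eps^{1/2}$, and so $\chi_\eps\mathcal R_\eps=o(\eps^{1/2})$. Thus, \eqref{eq:expand} gives $\chi_\eps\mathcal E_\eps=\eps^{1/2}L_\eps Q(z)+o(\eps^{1/2})$, which proves the lower bound.

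Up to $o(1)$, the bracket in \eqref{eq:expand} equals
$$\chi_\eps L_\eps Q(z)(1-\chi_\eps)+(1-\chi_\eps)Q(\bar z)^*L_\eps^*\chi_\eps .$$
The norm of this off-diagonal operator is the larger of the norms of the two blocks, so it tends to $c_B(z)$. It remains to estimate $\mathcal R_\eps$.

Let $B$ have finite rank and $\Ran B\subset H^s(\Sigma)$, $0<s\le1/2$, and let $P$ be the orthogonal projection onto $\Ran B$. Since $\Theta=(I+BM)^{-1}B=B(I+MB)^{-1}$, we have $\Theta=P\Theta P$, and likewise for $\Theta_\eps$. By \eqref{eq:Theta} and Lemma \ref{lem:Hs}, $\|\mathcal R_\eps\|\le C\|P\Delta_\eps(z)P\|=o(\eps^s)$. This settles the case (i) and the last assertion.

Finally, assume (ii). By the closed graph theorem, $\gamma(z)Q(z)=R_z-(D_B-z)^{-1}$ is bounded from $\cH$ to $H^1(\R^n\setminus\Sigma)$. By \eqref{eq:MH1}, the operators $Z_\eps(z):=\eps^{-1/2}\Delta_\eps(z)Q(z)$ are then uniformly bounded and tend to zero strongly. The same is true at $\bar z$. Using both equalities in \eqref{eq:Theta}, we find
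$$\mathcal R_\eps=-\eps^{1/2}Q(\bar z)^*Z_\eps(z)+\eps\,Z_\eps(\bar z)^*\Theta_\eps(z)Z_\eps(z).$$
The second term is $\cO(\eps)$. For the first one, note that $Q(\bar z)^*Z_\eps(z)=Z_\eps(\bar z)^*Q(z)$. Hence, for every finite-rank orthogonal projection $P$ in $\cH$,
$$\|Q(\bar z)^*Z_\eps(z)\|\le\|Q(\bar z)\|\,\|Z_\eps(z)P\|+\|Z_\eps(\bar z)\|\,\|Q(z)(I-P)\| .$$
Here, $\|Z_\eps(z)P\|\to0$, and $\|Q(z)(I-P)\|$ can be made arbitrarily small because $Q(z)$ is compact. Therefore, $\mathcal R_\eps=o(\eps^{1/2})$.
\end{proof}

\begin{remark}
The case (i) covers \eqref{eq:FG} with $F\in H^{1/2}(\Sigma;\C^{N\times N})$, in particular constant $F$, on every Lipschitz hypersurface. For merely square integrable coefficients, no rate holds in general. Indeed, let $z\notin\R$, $\eps_j\to0+$, and $\eps_j^{1/2}\le\omega_j\to0$. Since $M_\eps(z)$ is compact and $M(z)$ is not, $\|\Delta_{\eps_j}(z)\|/\omega_j\to\infty$. By polarization and the uniform boundedness principle, $\langle f,\Delta_{\eps_j}(z)f\rangle/\omega_j$ is unbounded for some $f\in\cG$. For $B=\langle f,\cdot\rangle f$, we have $\Theta_\eps(z)=(1+\langle f,M_\eps(z)f\rangle)^{-1}B$, and so $\|\mathcal R_\eps\|\ge c|\langle f,\Delta_\eps(z)f\rangle|$. By \eqref{eq:expand}, $\|\mathcal E_{\eps_j}\|/\omega_j$ is unbounded.
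\end{remark}

We close by putting the results together for constant couplings on a smooth hypersurface.

\begin{corollary}\label{cor}
Let $\Sigma$ be connected and $C^\infty$-smooth, $v\ge0$, and $V=\eta I_N+\tau\alpha_0\ne0$ with $\eta,\tau\in\R$. Then $D_V^\eps\to\overline{D_V}$ in the strong resolvent sense as $\eps\to0+$. The convergence holds in the norm resolvent sense if and only if $\eta^2-\tau^2<4$. In that case, \eqref{eq:asy} holds with $B=V$ for every $z\in\rho(D_V)$.
\end{corollary}

\begin{proof}
The strong convergence follows from Theorem \ref{theo:strong}. We use the following known facts about the realization of the transmission condition on the maximal domain, see \cite{BHOP} for $n=2$ and \cite{BHSS}, \cite[Thm.~1]{BP} for $n=3$. It is self-adjoint, and hence equal to $\overline{D_V}$. For $d\ne4$, its domain is contained in $H^1(\R^n\setminus\Sigma)$. For $d=4$, its essential spectrum contains $-m\tau/\eta$.

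For $d<4$, we may thus apply Theorems \ref{theo:main} and \ref{theo:rate}. For $d>4$, Theorem \ref{theo:fail} excludes norm resolvent convergence. For $d=4$, we compare essential spectra, in the spirit of the counterexamples of \cite{BHS2}. As in the proof of Theorem \ref{theo:fail}, we may assume that $m\ne0$, and a norm resolvent limit has no essential spectrum in $(-|m|,|m|)$. However, $-m\tau/\eta$ lies in this interval.
\end{proof}

\end{document}
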